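# A short proof of symmetry breaking for the one-dimensional Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that the even solutions of $u''+\lambda|x|^le^u=0$, $u(\pm1)=0$, undergo a symmetry-breaking bifurcation, and that non-even solutions exist for all small $\lambda$. We give a short proof of his full theorem, using only scaling, one energy identity and Sturm's theorems. The proof also shows that his three thresholds coincide, as he conjectured, and it produces a global curve of non-even solutions.

## 1. Introduction

Fix $l>0$ and consider, for $\lambda>0$,
$$
u''+\lambda|x|^le^u=0\quad\text{on }(-1,1),\qquad u(-1)=u(1)=0. \tag{1}
$$
Jacobsen and Schmitt [4] determined the number of even solutions, and Korman [5] parametrized them as follows. Let $w$ solve $w''+|t|^le^w=0$ with $w(0)=w'(0)=0$. It is even and strictly concave, so $r\mapsto\alpha=-w(r)$ is an increasing diffeomorphism of $(0,\infty)$. The even solution with maximum $\alpha$ is
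$$
U(x;\alpha)=w(rx)-w(r),\qquad \lambda(\alpha)=r^{l+2}e^{w(r)}. \tag{2}
$$
Its Morse index $m(\alpha)$ is the number of negative eigenvalues $\mu$ of
$$
y''+\lambda(\alpha)|x|^le^{U(x;\alpha)}y+\mu y=0,\qquad y(\pm1)=0. \tag{3}
$$
It is *degenerate* if $0$ is an eigenvalue. We write $\alpha_*$ for the unique critical point of $\lambda(\alpha)$; its existence and uniqueness are reproved below.

### The known result

**Theorem A** (Tanaka [7, Theorem 1.1]). *There are constants $\alpha_*<\alpha_1\le\alpha_2\le\alpha_3$ such that the following hold for $U=U(\cdot\,;\alpha)$.*

1. *If $0<\alpha<\alpha_*$, then $m(\alpha)=0$ and $U$ is nondegenerate.*
2. *If $\alpha=\alpha_*$, then $m(\alpha)=0$ and $U$ is degenerate.*
3. *If $\alpha_*<\alpha<\alpha_1$, then $m(\alpha)=1$ and $U$ is nondegenerate.*
4. *If $\alpha=\alpha_1$, then $m(\alpha)=1$ and $U$ is degenerate.*
5. *If $\alpha=\alpha_2$, then $m(\alpha)=1$, $U$ is degenerate, and $(\lambda(\alpha_2),U)$ is a limit in $\mathbb R\times C[-1,1]$ of positive non-even solutions $(\lambda,u)$ of (1).*
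6. *If $\alpha=\alpha_3$, then $m(\alpha)=1$ and $U$ is degenerate.*
7. *If $\alpha>\alpha_3$, then $m(\alpha)=2$ and $U$ is nondegenerate.*

*Moreover, for $0<\lambda<\lambda(\alpha_3)$, problem (1) has a positive non-even solution $u$, and $\|u\|_\infty\to\infty$ as $\lambda\to0$.*

Tanaka conjectured that $\alpha_1=\alpha_2=\alpha_3$ [7, Conjecture 1.1]. His proof of Theorem A is the only one I know. Besides Sturm theory for the first and third eigenvalues, it has three separate parts:

- a comparison function and asymptotic integral estimates, which make the second eigenvalue negative for large $\alpha$;
- a Leray–Schauder degree computation, which gives the bifurcation point;
- a shooting argument from $x=-1$, which, together with the exact count of even solutions, gives the last assertion.

### What is new

We replace all three parts by one elementary lemma, and obtain a stronger statement.

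**Theorem 1.** *There is $\hat\alpha>\alpha_*$ with the following properties.*

**(a)** *The index $m(\alpha)$ equals $0$ on $(0,\alpha_*]$, $1$ on $(\alpha_*,\hat\alpha]$, and $2$ on $(\hat\alpha,\infty)$. The solution $U(\cdot\,;\alpha)$ is degenerate exactly when $\alpha\in\{\alpha_*,\hat\alpha\}$.*

**(b)** *There is a continuous curve $[0,\infty)\ni s\mapsto(\Lambda(s),u_s)\in(0,\infty)\times C[-1,1]$ of positive solutions of (1) that starts at $(\lambda(\hat\alpha),U(\cdot\,;\hat\alpha))$. For $s>0$ the solution $u_s$ is not even. As $s\to\infty$, we have $\Lambda(s)\to0$ and $\|u_s\|_\infty\to\infty$.*

**Theorem 1 implies Theorem A, with $\alpha_1=\alpha_2=\alpha_3=\hat\alpha$.** Items 1–7 follow from (a), and from (b) as $s\to0$. By the intermediate value theorem, each $\lambda\in(0,\lambda(\hat\alpha))$ equals $\Lambda(s)$ for some $s=s(\lambda)>0$. Since $\Lambda$ is positive and continuous, $s(\lambda)\to\infty$ as $\lambda\to0$. Hence $\|u_{s(\lambda)}\|_\infty\to\infty$.

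The idea is to shoot from the centre with slope $s$. An energy comparison shows that the solution must meet its mirror image again, and rescaling the first meeting point to $1$ gives a non-even solution of (1). At $s=0$ the same argument gives the odd eigenfunction that marks the bifurcation.

The scaling and the function $\psi$ below are Korman's [5]. In [5, §6] he also combines shooting and scaling, with numerical computation, to study non-even solutions of the Hénon equation. Subtracting a solution from its reflection is a classical device [2]; see [1] for a recent use in one dimension.

### Tools

We use uniqueness and continuous dependence for initial value problems, and two textbook facts [3, Chapter XI]. Let $q$ be continuous, and let $\nu_1(r)<\nu_2(r)<\cdots$ be the Dirichlet eigenvalues of $y''+(q+\nu)y=0$ on $(-r,r)$.

- *Oscillation.* An eigenfunction belongs to $\nu_k(r)$ if and only if it has exactly $k-1$ zeros in $(-r,r)$.
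- *Comparison.* If $\nu\ge\nu_k(r)$, then every solution of $y''+(q+\nu)y=0$ has at least $k$ zeros in $[-r,r]$.

In particular, **each $\nu_k(r)$ is strictly decreasing in $r$**. Indeed, if $r'>r$ and $\nu_k(r')\ge\nu_k(r)$, then the $k$-th eigenfunction on $(-r',r')$ would have at least $k$ interior zeros.

## 2. Proof of Theorem 1

### Shooting from the centre

For $s\ge0$, let $w_s$ solve
$$
w_s''+|t|^le^{w_s}=0,\qquad w_s(0)=0,\quad w_s'(0)=s,
$$
so that $w_0=w$. The function $w_s$ is strictly concave, and therefore
$$
w_s(t)\le st. \tag{4}
$$
Thus $w_s''$ stays bounded on bounded intervals, and $w_s$ exists on all of $\mathbb R$. Put
$$
q_s(t)=|t|^l\int_0^1e^{\theta w_s(t)+(1-\theta)w_s(-t)}\,d\theta,
$$
and let $\varphi_s$ solve
$$
\varphi_s''+q_s\varphi_s=0,\qquad \varphi_s(0)=0,\quad\varphi_s'(0)=1. \tag{5}
$$
The difference $w_s(t)-w_s(-t)$ satisfies the same linear equation, with initial data $(0,2s)$. Hence
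$$
w_s(t)-w_s(-t)=2s\,\varphi_s(t),\qquad |t|^l\big(e^{w_s(t)}-e^{w_s(-t)}\big)=2s\,q_s(t)\varphi_s(t). \tag{6}
$$
For $s=0$ we have $q_0=|t|^le^w$, so $\varphi_0$ is an odd solution of the equation linearized at $w$.

**Lemma.** *For every $s\ge0$, the function $\varphi_s$ has a first positive zero $R(s)$, and $R$ is continuous.*

*Proof.* For $t\ge0$ set
$$
v(t)=\tfrac12\big(w_s'(-t)-w_s'(t)\big),\qquad H=q_s\varphi_s-v\varphi_s'.
$$
Then $v\ge0$ by concavity, and $H(0)=0$. We claim that
$$
H'=\frac lt\,q_s\varphi_s\qquad(t>0). \tag{7}
$$
For $s=0$ this follows by differentiation, since $v=-w'$, $v'=q_0$ and $q_0'=(l/t+w')q_0$. For $s>0$, consider the energy $E=\frac12(w_s')^2+|t|^le^{w_s}$, which satisfies $E'=\frac lt|t|^le^{w_s}$ for $t\neq0$. By (6),
$$
E(t)-E(-t)=2sH(t),\qquad E'(t)+E'(-t)=2s\,\frac lt\,q_s(t)\varphi_s(t),
$$
and (7) follows.

Suppose that $\varphi_s>0$ on $(0,\infty)$. Then $\varphi_s$ is positive and concave on a half-line, so $\varphi_s'\ge0$ there. By (7), $H$ is strictly increasing. Therefore
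$$
-\varphi_s''=q_s\varphi_s\ge H\ge H(1)>0\qquad(t\ge1),
$$
which contradicts $\varphi_s'\ge0$. So $R(s)$ exists.

Finally, $\varphi_s$ depends continuously on $s$, in $C^1$ on compact intervals, and its zeros are simple. Hence, given $s_0$ and a small $\varepsilon>0$, for all $s$ near $s_0$ the function $\varphi_s$ is positive on $(0,R(s_0)-\varepsilon]$ and negative at $R(s_0)+\varepsilon$. So $R$ is continuous. ∎

Set $\hat r=R(0)$ and $\hat\alpha=-w(\hat r)$.

### Proof of (a)

By (2), the substitution $t=rx$ turns (3) into
$$
y''+(q_0+\mu/r^2)y=0,\qquad y(\pm r)=0 .
$$
The potential $q_0$ does not depend on $r$. Thus the eigenvalues of (3) are $r^2\nu_k(r)$, where the $\nu_k$ are the strictly decreasing functions of §1 for $q=q_0$.

The even function $\psi=l+2+tw'$ satisfies $\psi'=w'-tq_0$, and hence $\psi''+q_0\psi=0$. On $[0,\infty)$ it decreases strictly from $l+2$ to $-\infty$, so it has exactly two real zeros, $\pm r_*$. Since
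$$
\frac d{dr}\big(r^{l+2}e^{w(r)}\big)=r^{l+1}e^{w(r)}\psi(r),
$$
the only critical point of $\lambda(\alpha)$ is its maximum point $\alpha_*=-w(r_*)$. Now:

- $\nu_1(r_*)=0$, because $\psi$ vanishes at $\pm r_*$ and nowhere in between.
- $\nu_2(\hat r)=0$, because $\varphi_0$ vanishes at $\pm\hat r$ and exactly once in between.
- $\nu_3(r)>0$ for all $r$, because otherwise $\psi$ would have at least three zeros, by comparison.

Since $\nu_1(\hat r)<\nu_2(\hat r)=0=\nu_1(r_*)$, we have $\hat r>r_*$, that is, $\hat\alpha>\alpha_*$. Strict monotonicity of $\nu_1$ and $\nu_2$ now gives (a). ∎

### Proof of (b)

Write $R=R(s)$. By (6), $w_s(R)=w_s(-R)$. Therefore
$$
u_s(x)=w_s(Rx)-w_s(-R),\qquad \Lambda(s)=R^{l+2}e^{w_s(-R)}
$$
solves (1), and $u_s>0$ on $(-1,1)$ by strict concavity. By the Lemma this pair is continuous in $s$. At $s=0$ it is (2) with $r=\hat r$. For $s>0$ we have $u_s'(0)=sR>0$, so $u_s$ is not even.

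Let $s>0$. By (4), $w_s(-R)\le-sR$. Hence $u_s(0)\ge sR$, and
$$
\Lambda(s)\le R^{l+2}e^{-sR}\le s^{-(l+2)}\max_{z\ge0}z^{l+2}e^{-z}\longrightarrow0\qquad(s\to\infty).
$$
Since $w_s(R)<0=w_s(0)$, concavity gives $w_s'(R)<0$. Using (4) again,
$$
s<w_s'(0)-w_s'(R)=\int_0^Rt^le^{w_s}\,dt\le R^{l+1}e^{sR}. \tag{8}
$$
Thus $s^{l+2}<(sR)^{l+1}e^{sR}$, which forces $sR\to\infty$. So $\|u_s\|_\infty\ge sR\to\infty$ as $s\to\infty$. ∎

This completes the proof of Theorem 1, and hence of Theorem A and of Tanaka's conjecture.

## 3. Supplement: the power nonlinearity

Nothing above depends on this section. Tanaka also proved the analogue of Theorem A for
$$
u''+\lambda|x|^l(1+u)^p=0,\qquad u(\pm1)=0, \tag{9}
$$
when $(p-1)l>4$ [7, Theorem 1.2]. The same construction gives this result too, again with a single threshold, and it includes the borderline case.

**Theorem 2.** *If $l>0$ and $(p-1)l\ge4$, then Theorem 1 holds for (9), with the curve defined on an interval $[0,\sigma)$ and the limits taken as $s\to\sigma$.*

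*Proof.* Now let $w_s''+|t|^l(w_s)_+^p=0$, $w_s(0)=1$, $w_s'(0)=s$, where $z_+=\max(z,0)$. Then $w_s$ is concave, $w_s(t)\le1+st$, and $w_s$ exists on $\mathbb R$. Whenever $r>0$ and $w_s(r)=w_s(-r)>0$, the pair
$$
u(x)=\frac{w_s(rx)}{w_s(r)}-1,\qquad \lambda=r^{l+2}w_s(r)^{p-1} \tag{10}
$$
is a positive solution of (9), and it is not even if $s>0$. Let $a$ be the positive zero of $w=w_0$. Taking $s=0$ and $0<r<a$ gives the even solutions, with maximum $\alpha=1/w(r)-1$. Define $\varphi_s$ by (5), with
$$
q_s(t)=p|t|^l\int_0^1\big(\theta w_s(t)+(1-\theta)w_s(-t)\big)_+^{p-1}\,d\theta .
$$
Again $w_s(t)-w_s(-t)=2s\varphi_s(t)$. As in the Lemma, the first positive zero $R(s)$ exists on a relatively open subset of $[0,\infty)$ and is continuous there.

*The function $\varphi_0$ vanishes in $(0,a)$.* Here we use Tanaka's comparison function [6], $y=tw-(t-a)^2w'$. It satisfies $y(0)=y(a)=0$, $y'(a)=aw'(a)<0$, and
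$$
y''+q_0y=t^{l-1}w^p\big[(p-1)t^2+4t(t-a)+l(t-a)^2\big]\qquad(0<t<a).
$$
Since $(p-1)l\ge4$, the bracket is positive except at one point at most. If $\varphi_0>0$ on $(0,a)$, integration by parts gives the contradiction
$$
0<\int_0^a(y''+q_0y)\varphi_0\,dt=y'(a)\varphi_0(a)\le0 .
$$
So $\hat r=R(0)$ exists and $\hat r<a$. Put $\hat\alpha=1/w(\hat r)-1$.

*Part (a).* The even function $\psi=(l+2)w+(p-1)tw'$ solves $\psi''+q_0\psi=0$ on $(-a,a)$. On $[0,a]$ it decreases strictly from $l+2$ to a negative value. Along the even solutions, $d\lambda/dr=r^{l+1}w(r)^{p-2}\psi(r)$, and the linearized eigenvalues are again $r^2\nu_k(r)$. So the proof of (a) in §2 applies unchanged for $0<r<a$.

*Part (b).* Let $[0,\sigma)$ be the maximal interval on which $R=R(s)$ exists and $w_s(R)>0$. On it, define $(\Lambda(s),u_s)$ by (10) with $r=R$. From $0<w_s(-R)\le1-sR$ we get $sR<1$. Hence $w_s\le2$ on $[0,R]$, and the argument for (8) gives $s\le2^pR^{l+1}$.

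These two bounds show that $\sigma<\infty$, and that $R(s)$ has a limit point in $(0,\infty)$ as $s\to\sigma$. That point is a zero of $\varphi_\sigma$, so $R$ exists near $\sigma$ and is continuous there. By maximality, $w_\sigma(R(\sigma))=0$. Now (10) gives $\Lambda(s)\to0$ and $u_s(0)\to\infty$ as $s\to\sigma$. ∎
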